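\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\pd}{\operatorname{pd}}
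\newcommand{\rad}{\operatorname{rad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Perp}{{}^\perp\!}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}

\begin{document}

\title[Moduli of Representations of Projective Dimension One]{Moduli of Representations of Projective Dimension One: Surfaces, Wonderful Models and Unirational Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G20; Secondary 14D20, 14E05, 14J26, 14M20, 14N20}
\keywords{Representation of algebra, moduli space, orthogonal projection, blow-up, rational surface, wonderful model, unirational variety}

\begin{abstract}
We study moduli spaces of modules of projective dimension at most one over an arbitrary finite-dimensional algebra. If the condition is imposed on the general module of a component, the moduli spaces are exactly the unirational projective varieties. If it is imposed on every module of a projective fine moduli space, the surfaces that occur are exactly the smooth rational ones, and all birational morphisms between them are composed of orthogonal projections. In higher dimension the second class is closed under blowing up points. It contains every projective De Concini--Procesi model, in particular every $\overline{M}_{0,n}$.
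\end{abstract}

\maketitle

\section{Introduction}

Fei \cite{F} proposed to study the moduli spaces of representations of a finite-dimensional algebra $A$ through the birational maps induced by functors, with a classification in low dimensions as one goal. He carried this out for path algebras, where the representation spaces are smooth and irreducible. There the orthogonal projection through an exceptional module removes a vertex and, in the essential case, blows down a divisor. The surfaces he found are the del Pezzo surfaces of degree at least $5$, and he conjectured that quivers give no others.

We take up this program for arbitrary algebras. Some hypothesis is needed, since every projective variety is a moduli space of modules over some algebra \cite{Hi,HZ}. The property of quiver representations that we keep is that their projective dimension is at most one. It guarantees that the representation scheme is smooth at the module in question. One can require it of the general module in an irreducible component $\mc{C}$ of $\Rep_\alpha(A)$, or of every module that appears in the moduli space. In the first case we say that $\mc{C}$ has \emph{projective dimension one}, and we obtain a classification in all dimensions.

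\begin{theorem}\label{T:uni}
A projective variety is isomorphic to a GIT quotient $\Mod_{\mc{C}}^\sigma(A)$ of a component of projective dimension one if and only if it is unirational. One can always take $\alpha=(1,\dots,1)$ and an algebra without oriented cycles.
\end{theorem}

The second case is the direct generalization of fine quiver moduli. We call a triple $(A,\alpha,\sigma)$ \emph{quiver-like} if $\alpha$ is indivisible, every $\sigma$-semi-stable module of dimension $\alpha$ is stable and has projective dimension at most one, and $\Mod_\alpha^\sigma(A)$ is non-empty and connected. A variety is \emph{quiver-like} if it is the moduli space of such a triple. Note that this concerns the whole moduli scheme and not only a component of it.

\begin{theorem}\label{T:surface}
A surface is quiver-like if and only if it is smooth, projective and rational. Every birational morphism between such surfaces is induced by a sequence of orthogonal projections, and the quiver-like triple for the target can be prescribed.
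\end{theorem}

The main step is a converse to Fei's blow-up theorem. He starts from an exceptional module and finds the center of a blow-up. We start from the center and construct the algebra and the exceptional module.

\begin{theorem}\label{T:blow-up}
Let $(A,\alpha,\sigma)$ be quiver-like with moduli space $X$, and let $N$ be a module with $\pd N\leqslant 1$. Assume that $Z=\{M\in X\mid\Hom_A(N,M)\neq 0\}$ is neither empty nor all of $X$. Assume also that for each $M\in Z$ the space $\Hom_A(N,M)$ is spanned by a monomorphism, and $\pd M/N\leqslant 1$. For instance, $N$ can be any point of $X$ if $\dim X>0$, and then $Z=\{N\}$.

Then $Z$ is smooth, and the blow-up of $X$ along $Z$ is the moduli space of a quiver-like triple $(A',\alpha',\sigma')$ with one more vertex. The blow-down is induced by the orthogonal projection through an exceptional $A'$-module $E$. Its exceptional divisor consists of the modules that have $E$ as a quotient.
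\end{theorem}

Fei's largest surface is $\overline{M}_{0,5}$. Our last result puts it into an infinite series.

\begin{theorem}\label{T:wonderful}
Every projective wonderful model of a subspace arrangement is quiver-like, with $\alpha=(1,\dots,1)$ and an algebra without oriented cycles. In particular $\overline{M}_{0,n}$ is quiver-like for all $n\geqslant 3$.
\end{theorem}

Thus quiver-like varieties move in families, already in dimension two. This should be compared with the finiteness results of Domokos \cite{Do} for quivers.

The closest earlier realizations use tilting bundles, which exist on all rational surfaces \cite{HP}. Bergman and Proudfoot \cite{BP} recover a variety as a component of a moduli space for its tilting algebra under suitable hypotheses. Qin and Zhang \cite{QZ} obtain the del Pezzo surfaces of degree at least $3$, and many other rational surfaces, as moduli spaces of this kind, and they also realize blow-downs as maps of moduli. The module of a point $x$ then has $\Ext^i=\bigwedge^iT_xX$, so its projective dimension is at least $\dim X$. Blume and Hille \cite{BH} obtain $\overline{M}_{0,n}$ as an inverse limit of quiver moduli. Fine moduli spaces of modules without higher extensions were studied by King and Walter \cite{KW}.

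We do not classify quiver-like varieties of dimension three or more, where rationality is no longer sufficient (Proposition \ref{P:cohomology}). Nor do we settle the rationality problem for quiver moduli with divisible dimension vector, for which see \cite{S,Be}.

The paper is organized as follows. Section \ref{S:basics} collects the restrictions that projective dimension one imposes on a moduli space. In Section \ref{S:general} we prove Theorem \ref{T:uni}. In Section \ref{S:OP} we construct the algebra $A'$; Lemma \ref{L:pd} is the key point. In Section \ref{S:blow-up} we deduce Theorems \ref{T:blow-up} and \ref{T:surface}. Section \ref{S:wonderful} proves Theorem \ref{T:wonderful} by writing down a projective resolution of every stable module.

A few words on notation. The field $k$ is algebraically closed of characteristic $0$, and varieties are reduced and irreducible. Algebras are basic and finite-dimensional, and $\Mod(A)$ is the category of finite-dimensional left modules. We write $P_v$ and $S_v$ for the indecomposable projective and the simple module at a vertex $v$, and $\hom$, $\ext$ for the dimensions of $\Hom$, $\Ext^1$. Paths are composed from right to left, and $\mb{P}(W)$ is the space of lines in $W$.

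\section{Basics on Modules of Projective Dimension One}\label{S:basics}

We recall King's construction \cite{Ki}. A \emph{weight} $\sigma$ is an integral linear form on dimension vectors. A module $M$ is \emph{$\sigma$-semi-stable} (resp. \emph{$\sigma$-stable}) if $\sigma(M)=0$ and $\sigma(L)\leqslant 0$ (resp. $<0$) for all submodules $0\neq L\neq M$. The GIT quotient $\Mod_\alpha^\sigma(A)$ of the representation scheme $\Rep_\alpha(A)$ by $\GL_\alpha$ is projective. For an irreducible component $\mc{C}$, taken with its reduced structure, it contains
$$\Mod_{\mc{C}}^\sigma(A)=\Proj\bigoplus_{m\geqslant 0}\SI(\mc{C})_{m\sigma},$$
where $\SI(\mc{C})_{m\sigma}$ is the space of semi-invariants of weight $m\sigma$.

If $\alpha$ is indivisible, the stable locus carries a universal family $\mc{U}$. It represents the functor of families of stable modules, up to twist by line bundles on the base. Its tangent space at $M$ is $\Ext_A^1(M,M)$, and the obstructions to deforming $M$ lie in $\Ext_A^2(M,M)$. Hence the moduli scheme of a quiver-like triple is a smooth projective variety.

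The following lemma is the usual passage from modules to presentations; compare \cite{DF}.

\begin{lemma}\label{L:stably}
Let $\mc{C}$ be a component containing a module $M_0$ with $\pd M_0\leqslant 1$. Then $\mc{C}$ is stably rational, so $\Mod_{\mc{C}}^\sigma(A)$ is unirational if non-empty. If $\alpha$ is indivisible and $\mc{C}$ contains a $\sigma$-stable module, then $\Mod_{\mc{C}}^\sigma(A)$ is stably rational.
\end{lemma}

\begin{proof}
Choose a projective resolution $0\to P'\to P\to M_0\to 0$. Let $T$ be the space of all exact sequences
$$0\to P'\xrightarrow{f}P\xrightarrow{\pi}M\to 0,\qquad M\in\Rep_\alpha(A).$$
Over the open set of injective $f\in\Hom_A(P',P)$, it is the bundle of graded frames of $\Coker f$. So $T$ is a rational variety.

On the other hand, the surjective $\pi$ form an open subset of a vector bundle over $\Rep_\alpha(A)$. Over this subset, $T$ is open in the vector bundle with fibres $\Hom_A(P',\Ker\pi)$. So the image of $T$ in $\Rep_\alpha(A)$ is an irreducible open set containing $M_0$. Its closure is $\mc{C}$, and $T$ is birational to the product of $\mc{C}$ with an affine space.

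In the last case, the universal family makes $\mc{C}$ birational to the product of $\Mod_{\mc{C}}^\sigma(A)$ with the rational variety $\GL_\alpha/k^*$.
\end{proof}

The next restriction comes from the diagonal argument used in \cite{KW}. We include it for contrast with Theorem \ref{T:surface}; it is not needed later.

\begin{proposition}\label{P:cohomology}
The de Rham cohomology of a quiver-like variety $X$ is spanned by algebraic classes. In particular, the blow-up of $\mb{P}^3$ along a smooth curve of positive genus is not quiver-like.
\end{proposition}

\begin{proof}
Let $n=\dim X$. The kernel $\Omega$ of $\bigoplus_vP_v\otimes\mc{U}_v\to\mc{U}$ is a family of projective modules. The isomorphism type in such a family is locally constant, so the sheaves $F_v=(\Omega/\rad\Omega)_v$ are vector bundles. By Jouanolou's trick there is an affine bundle $\tilde{X}\to X$ with $\tilde{X}$ affine. On $\tilde{X}$ the surjections $\Omega_v\to F_v$ split, which gives $\Omega\cong\bigoplus_vP_v\otimes F_v$. We obtain a map
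$$\bigoplus_v\mc{U}_v^*\boxtimes\mc{U}_v\to\bigoplus_vF_v^*\boxtimes\mc{U}_v$$
on $\tilde{X}\times X$, whose fibre at $(M,M')$ has kernel $\Hom_A(M,M')$ and cokernel $\Ext_A^1(M,M')$. The ranks differ by $n-1$. The map fails to be injective exactly over the diagonal, which has the expected codimension $n$. By the Porteous formula, a positive multiple of the diagonal class is a sum of exterior products of algebraic classes. The diagonal acts as the identity on cohomology, and the claim follows.
\end{proof}

\section{Components of Projective Dimension One}\label{S:general}

We start from the Beilinson quiver, as in \cite{Hi}, but we impose only enough relations to determine a general representation.

\begin{proof}[Proof of Theorem \ref{T:uni}]
One implication is Lemma \ref{L:stably}. Conversely, let $X\subseteq\mb{P}^s$ be unirational. Then $X$ is the closure of the image of a rational map $[f_0:\dots:f_s]$, where the $f_j\in k[t_0,\dots,t_n]$ are forms of one degree $d\geqslant 1$. We may assume that $f_0\neq 0$.

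Take the quiver with vertices $0,\dots,d+1$ and arrows
$$x_{v,i}:v-1\to v\quad(1\leqslant v\leqslant d,\ 0\leqslant i\leqslant n),\qquad y_j:d\to d+1\quad(0\leqslant j\leqslant s).$$
Let $F_j$ be a linear combination of paths from $0$ to $d$ which becomes $f_j$ under $x_{v,i}\mapsto t_i$. Define $A$ by the relations
\begin{align}
x_{v,i}\,x_{v-1,0}&=x_{v,0}\,x_{v-1,i}&&(2\leqslant v\leqslant d,\ 1\leqslant i\leqslant n),\label{eq:rel1}\\
y_jF_0&=y_0F_j&&(1\leqslant j\leqslant s).\label{eq:rel2}
\end{align}
Let $\alpha=(1,\dots,1)$. Let $U\subseteq\Rep_\alpha(A)$ be the open set where $F_0$ and all $x_{v,0}$ act by non-zero scalars. Its points are
\begin{equation}\label{eq:param}
x_{v,i}=c_vt_i,\qquad y_j=cf_j(t),
\end{equation}
with $t_0=1$, $f_0(t)\neq 0$, $c_v\in k^*$ and $c\in k$. So $U$ is irreducible, and its closure $\mc{C}$ is a component.

We claim that $\pd M\leqslant 1$ for all $M\in U$. The beginning of the standard bimodule resolution of $A$ (see \cite{BK}) gives an exact sequence
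$$\bigoplus_rP_{hr}\otimes M_{tr}\xrightarrow{\ \partial\ }\bigoplus_aP_{ha}\otimes M_{ta}\to\bigoplus_vP_v\otimes M_v\to M\to 0.$$
Here $r$ runs over the relations, $a$ runs over the arrows, and $h,t$ denote head and tail. Write $[a]$ for the generator of the summand belonging to $a$. Modulo the radical, $\partial$ sends the generators belonging to \eqref{eq:rel1} and \eqref{eq:rel2} to
$$x_{v-1,0}(M)\,[x_{v,i}]-x_{v-1,i}(M)\,[x_{v,0}]\qquad\text{and}\qquad F_0(M)\,[y_j]-F_j(M)\,[y_0].$$
These vectors are linearly independent for $M\in U$. A map of projective modules which is injective on tops is a split monomorphism. Hence $\Coker\partial$ is projective, which proves the claim.

Now let $\sigma$ take the value $1$ at $d$, the value $-1$ at $d+1$, and $0$ elsewhere. Since $\GL_\alpha$ is a torus, $\SI(\mc{C})_{m\sigma}$ is spanned by the restrictions of the monomials of weight $m\sigma$ in the arrows. Looking at the vertices $0,1,\dots,d-1$ in turn, we see that such a monomial contains no $x_{v,i}$. So $\bigoplus_m\SI(\mc{C})_{m\sigma}$ is the subring of $k[\mc{C}]$ generated by $y_0,\dots,y_s$. By \eqref{eq:param} this is the homogeneous coordinate ring of $X$.
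\end{proof}

\begin{example}
Every smooth cubic threefold occurs in Theorem \ref{T:uni}. So does the Artin--Mumford threefold, which is not stably rational. Hence the stable module cannot be omitted from the last statement of Lemma \ref{L:stably}. For a quiver without relations, the same dimension vector only gives toric varieties.
\end{example}

\section{Undoing an Orthogonal Projection}\label{S:OP}

Let $B$ be an algebra and $E=S_w$ a simple module without self-extensions, so that $E$ is exceptional. Put $e=1-e_w$. The orthogonal category of Geigle and Lenzing \cite{GL} is
$$\Perp E=\{M\mid\Hom_B(M,E)=\Ext_B^1(M,E)=0\}.$$
It consists of the modules whose minimal projective presentation does not involve $P_w$. This is the essential image of the fully faithful functor $Be\otimes_{eBe}-$, whose right adjoint is $M\mapsto eM$. Therefore the \emph{orthogonal projection through $E$}, that is, the right adjoint of the inclusion of $\Perp E$, is identified with
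\begin{equation}\label{eq:proj}
\Hom_B(Be,-):\Mod(B)\to\Mod(eBe).
\end{equation}

We now go in the opposite direction. Fix a non-zero $A$-module $N$ with minimal projective resolution
$$0\to P'\xrightarrow{f}P\xrightarrow{\pi}N\to 0.$$
For an $A$-module $M$ put $M^0=\Hom_A(P,M)$ and $M^1=\Hom_A(P',M)$. The map $f^*:M^0\to M^1$ has kernel $\Hom_A(N,M)$ and cokernel $\Ext_A^1(N,M)$.

\begin{definition}
Let $\mc{A}_N$ be the category whose objects $(M,K)$ consist of an $A$-module $M$, a finite-dimensional vector space $K$, and a factorization
$$M^0\xrightarrow{\ u\ }K\xrightarrow{\ v\ }M^1,\qquad vu=f^*.$$
A morphism is a pair of a homomorphism and a linear map, compatible with $u$ and $v$.
\end{definition}

This is an instance of the gluing construction of MacPherson and Vilonen \cite{MV}. The category is abelian, with kernels and cokernels taken componentwise. Put $E=(0,k)$, and define $j:\Mod(A)\to\mc{A}_N$ by $jM=(M,M^0)$ with $u=\id$ and $v=f^*$. The functor $j$ is exact and fully faithful. It is left adjoint to the exact functor $(M,K)\mapsto M$, so it preserves projectives. In particular $\pd jM\leqslant\pd M$.

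\begin{lemma}\label{L:algebra}
The category $\mc{A}_N$ is equivalent to $\Mod(A')$ for an algebra $A'$ with one more vertex than $A$. The dimension vector of $(M,K)$ is that of $M$, extended by $\dim K$. The object $E$ is the simple module at the new vertex. It is exceptional, $\pd E\leqslant 1$, and the orthogonal projection through $E$ is $(M,K)\mapsto M$.
\end{lemma}

\begin{proof}
Let $R=(P',\Hom_A(P,P')\oplus k)$, where $u$ is the inclusion of the first summand and $v(g,c)=gf+c\id_{P'}$. For $z\in K$, the pair
\begin{equation}\label{eq:R}
h=v(z):P'\to M,\qquad(g,c)\mapsto u(hg)+cz
\end{equation}
is the unique morphism $R\to(M,K)$ sending $(0,1)$ to $z$. So $R$ represents the exact functor $(M,K)\mapsto K$. Thus $jA\oplus R$ is a projective generator, and we take $A'=\End(jA\oplus R)^{\rm op}$.

By minimality, $f^*$ vanishes on every simple $A$-module $S$. Hence $(S,0)$ is an object. If $S\subseteq M$, then $(0,u(S^0))$ and $(S,u(S^0))$ are subobjects of $(M,K)$. It follows that the simple objects are $E$ and the $(S,0)$. Their projective covers are $R$ and the images under $j$ of the indecomposable projective $A$-modules. So $A'$ is basic, and the dimension vectors are as stated.

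An extension of $E$ by itself has $M=0$, so it splits. The exact sequence $0\to jP'\to R\to E\to 0$ gives $\pd E\leqslant 1$. The last statement is \eqref{eq:proj}.
\end{proof}

The equation $vu=f^*$ introduces new relations, even when $A$ is hereditary. The next lemma shows that they do not raise the projective dimension of the modules we need. We call $M$ \emph{$N$-admissible} if the evaluation map $N\otimes\Hom_A(N,M)\to M$ is injective and its cokernel has projective dimension at most one.

\begin{lemma}\label{L:pd}
If $M$ is $N$-admissible and $v$ is injective, then $\pd(M,K)\leqslant 1$.
\end{lemma}

\begin{proof}
Since $\pi f=0$, the pair $(0,k\pi)$ is a subobject of $jN$. Let $\bar{N}$ be the quotient. Consider the morphism $R\to jP$ given by $z=\id_P$ in \eqref{eq:R}. Its components are $f$ and $(g,c)\mapsto fg+c\id_P$. Both are injective, because $f$ is injective and not surjective. The cokernel is $(N,\Hom_A(P,N)/k\pi)=\bar{N}$. Hence $\pd\bar{N}\leqslant 1$.

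Put $H=\Hom_A(N,M)$, and let $D$ be the cokernel of the evaluation. We have an exact sequence
$$0\to jN\otimes H\to jM\to jD\to 0.$$
It maps the subobject $(0,k\pi\otimes H)$ isomorphically onto $(0,\Ker f^*)$. As $v$ is injective, $\Ker f^*=\Ker u$. Dividing by these subobjects gives
$$0\to\bar{N}\otimes H\to(M,\Img u)\to jD\to 0.$$
Finally, $(M,\Img u)$ is a subobject of $(M,K)$, and the quotient is a direct sum of copies of $E$. So $(M,K)$ has a filtration whose factors all have projective dimension at most one.
\end{proof}

\section{The Blow-up}\label{S:blow-up}

Let $(A,\alpha,\sigma)$ be quiver-like, with moduli space $X$ and universal family $\mc{U}$. Keep $N$ as in Section \ref{S:OP}, and put
$$\mc{E}=\Coker(f^*:\mc{U}^0\to\mc{U}^1).$$
This is a coherent sheaf on $X$ with fibres $\Ext_A^1(N,M)$. Let $\Gr_r(\mc{E})\to X$ be the scheme of its locally free quotients of rank $r$.

Write $\rho_i$ for the rank of $\mc{U}^i$ and $|\alpha|$ for the total dimension. For $0\leqslant r\leqslant\rho_1$ put $\kappa=\rho_1-r$ and $\alpha'=(\alpha,\kappa)$. This vector is again indivisible. Choose an integer $m>|\alpha|\kappa$, and define a weight for $A'$ by
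$$\sigma'(L,J)=m\sigma(L)+|\alpha|\dim J-\kappa\dim L.$$

\begin{proposition}\label{P:Gr}
An $A'$-module $(M,K)$ of dimension $\alpha'$ is $\sigma'$-semi-stable if and only if $M$ is $\sigma$-stable and $v$ is injective. In this case it is $\sigma'$-stable. There is an isomorphism of schemes
$$\Mod_{\alpha'}^{\sigma'}(A')\cong\Gr_r(\mc{E}),$$
under which $(M,K)\mapsto M$ becomes the structure map. If every $M\in X$ is $N$-admissible and $\Gr_r(\mc{E})$ is non-empty and connected, then $(A',\alpha',\sigma')$ is quiver-like.
\end{proposition}

\begin{proof}
We have $\sigma'(\alpha')=0$. For every subobject $(L,J)$,
\begin{equation}\label{eq:bound}
|\sigma'(L,J)-m\sigma(L)|\leqslant|\alpha|\kappa<m.
\end{equation}
If $M$ is not stable, then it is not semi-stable, so $\sigma(L)\geqslant 1$ for some submodule $L$. Then $(L,u(L^0))$ has positive weight. If $\Ker v\neq 0$, then $(0,\Ker v)$ has positive weight.

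Conversely, let $M$ be stable and $v$ injective, and let $(L,J)$ be a non-zero proper subobject. Then $L\neq 0$. If $L\neq M$, the weight is negative by \eqref{eq:bound}. If $L=M$, the weight is $|\alpha|(\dim J-\kappa)<0$.

So a family of semi-stable $A'$-modules is a family $\mc{M}$ of stable $A$-modules together with a rank $\kappa$ subbundle of $\mc{M}^1$ through which $f^*$ factors. Such a subbundle is the same as a locally free quotient of $\Coker f^*$ of rank $r$. Hence the two schemes represent the same functor. The last statement follows from Lemma \ref{L:pd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:blow-up}]
First note that a point $N\in X$ satisfies the hypotheses when $\dim X>0$. Indeed, a non-zero map between stable modules is an isomorphism, and their endomorphisms are scalars.

In general, every $M\in X$ is $N$-admissible. This is the hypothesis if $M\in Z$, and otherwise it only says that $\pd M\leqslant 1$. Put $c=\rho_1-\rho_0+1$, so that $\ext_A(N,M)=c$ for $M\in Z$.

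Near a point $M\in Z$, the map $f^*:\mc{U}^0\to\mc{U}^1$ is the direct sum of an isomorphism and a map $s:\mc{O}\to\mc{O}^c$ whose zero set is $Z$. Let $\phi$ span $\Hom_A(N,M)$. A tangent vector $\xi\in\Ext_A^1(M,M)$ is a self-extension of $M$. The derivative $ds(\xi)$ is the image of $\phi$ under the corresponding connecting map $\Hom_A(N,M)\to\Ext_A^1(N,M)$. In other words,
$$ds=\phi^*:\Ext_A^1(M,M)\to\Ext_A^1(N,M).$$
This map is surjective because $\Ext_A^2(M/N,M)=0$. So $Z$ is smooth of codimension $c$, and the components of $s$ generate its ideal. Since $Z\neq X$, we have $c\geqslant 1$.

Take $r=c-1$, so that $\kappa=\rho_0$. Outside $Z$ the sheaf $\mc{E}$ is locally free of rank $r$, and $\Gr_r(\mc{E})\to X$ is an isomorphism. Near a point of $Z$ we have $\mc{E}=\Coker s$, and
$$\Gr_r(\mc{E})=\{(x,[\ell])\in X\times\mb{P}^{c-1}\mid s(x)\wedge\ell=0\}.$$
This is the blow-up along $Z$. These local identifications agree outside $Z$, so they glue. By Proposition \ref{P:Gr}, the blow-up is the moduli space of the quiver-like triple $(A',\alpha',\sigma')$. By Lemma \ref{L:algebra}, the blow-down is induced by the orthogonal projection through $E$.

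Finally, $E$ is a quotient of $(M,K)$ if and only if $u$ is not surjective. Since $\dim K=\dim M^0$, this means that $\Ker u=\Hom_A(N,M)$ is non-zero, that is, $M\in Z$.
\end{proof}

\begin{remark}
In \cite{F} the weight on the target is also determined by the functor. The same holds here. The restriction of $\sigma'$ to $\Perp E$ is
$$L\mapsto\sigma'(jL)=m\sigma(L)+|\alpha|\dim L^0-\rho_0\dim L.$$
It vanishes on $\alpha$, and by \eqref{eq:bound} it has the same semi-stable modules of dimension $\alpha$ as $\sigma$.
\end{remark}

\begin{example}\label{Ex:Hirzebruch}
The Kronecker quiver with $n+1$ arrows from $1$ to $2$, with $\alpha=(1,1)$ and $\sigma=(1,-1)$, shows that $\mb{P}^n$ is quiver-like. Here $\mc{U}_1=\mc{O}(-1)$ and $\mc{U}_2=\mc{O}$.

Take $n=1$. For $a\geqslant 0$, let $N_a$ be the indecomposable preinjective module of dimension $(a+1,a)$. Its minimal resolution is $0\to P_2^{a+2}\to P_1^{a+1}\to N_a\to 0$. A preinjective module has no non-zero map to a regular one. So
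$$f^*:\mc{O}(-1)^{a+1}\to\mc{O}^{a+2}$$
is injective on every fibre, and its cokernel is $\mc{O}(a+1)$. For $N=N_0\oplus N_a$, every stable module is $N$-admissible, and $\mc{E}=\mc{O}(1)\oplus\mc{O}(a+1)$. Proposition \ref{P:Gr} with $r=1$ shows that the Hirzebruch surface $\mb{F}_a$ is quiver-like.
\end{example}

\begin{proof}[Proof of Theorem \ref{T:surface}]
We use three classical facts on smooth projective surfaces \cite{Bv}. A unirational surface is rational. A birational morphism is a composition of blow-ups of points. Every rational surface has a birational morphism to $\mb{P}^2$ or to some $\mb{F}_a$.

A quiver-like surface is smooth and projective, and it is unirational by Lemma \ref{L:stably}. So it is rational.

Let $S'\to S$ be a birational morphism of smooth projective surfaces, and let a quiver-like triple for $S$ be given. Apply Theorem \ref{T:blow-up} to each blow-up in turn, taking for $N$ the module of the point being blown up. This gives a quiver-like triple for $S'$, and it expresses the morphism by orthogonal projections. By Example \ref{Ex:Hirzebruch} we may start from $S=\mb{P}^2$ or $S=\mb{F}_a$, so every smooth projective rational surface is quiver-like.
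\end{proof}

\section{Wonderful Models}\label{S:wonderful}

Let $V$ be a vector space of dimension $n+1$, regarded as the space of linear forms on $\mb{P}^n=\mb{P}(V^*)$. Let $\mc{G}$ be a finite set of non-zero subspaces of $V$ with $V\in\mc{G}$. Following De Concini and Procesi \cite{DP}, we call $\mc{G}$ a \emph{building set} if every sum $F$ of members of $\mc{G}$ is the direct sum of the maximal members of $\mc{G}$ contained in $F$. We only use the following consequence.
\begin{quote}
$(*)$\quad For any subspace $F\subseteq V$, the maximal members of $\mc{G}$ contained in $F$ are linearly independent. In particular, each member of $\mc{G}$ contained in $F$ lies in exactly one of them.
\end{quote}
To see this, apply the definition to the sum of all members contained in $F$.

Let $Y^\circ\subseteq\mb{P}(V^*)$ be the set of all $[\xi]$ with $\xi|_G\neq 0$ for every $G\in\mc{G}$. The \emph{projective wonderful model} $Y_{\mc{G}}$ is the closure of the image of $Y^\circ$ in $\prod_{G\in\mc{G}}\mb{P}(G^*)$.

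\begin{definition}
The algebra $A=A_{\mc{G}}$ has vertices $\mc{G}\cup\{\infty\}$. Its non-zero pieces are
$$e_HAe_G=k\,p_{HG}\quad(H\subseteq G),\qquad e_\infty Ae_G=G,\qquad e_\infty Ae_\infty=k.$$
Here $p_{GG}=e_G$ and $p_{FH}p_{HG}=p_{FG}$. For $h\in H=e_\infty Ae_H$, the product $hp_{HG}$ is $h$ regarded as an element of $G$. We take $\alpha=(1,\dots,1)$. The weight $\sigma$ has the value $1$ at each $G\in\mc{G}$ and the value $-|\mc{G}|$ at $\infty$.
\end{definition}

The projective module $P_G$ is $k$ at each vertex $H\subseteq G$, is $G$ at $\infty$, and is zero elsewhere. There are natural inclusions $P_H\subseteq P_G$ for $H\subseteq G$. The projective $P_\infty$ is simple.

Let $M$ have dimension $\alpha$. Choose generators $m_G\in M_G$, and identify $M_\infty$ with $k$. The action of $G$ on $m_G$ is a functional $\xi_G\in G^*$. For $H\subseteq G$ we write $p_{HG}m_G=c_{HG}m_H$, and then
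\begin{equation}\label{eq:compatible}
\xi_G|_H=c_{HG}\,\xi_H.
\end{equation}

\begin{lemma}\label{L:equations}
The module $M$ is semi-stable if and only if all $\xi_G$ are non-zero, and then it is stable. The scheme $\Mod_\alpha^\sigma(A_{\mc{G}})$ is the closed subscheme of $\prod_G\mb{P}(G^*)$ defined by $\xi_G|_H\wedge\xi_H=0$ for $H\subseteq G$.
\end{lemma}

\begin{proof}
A proper submodule containing $M_\infty$ has negative weight. A non-zero submodule not containing $M_\infty$ has positive weight. One of the latter kind exists exactly when some $\xi_G$ is zero.

In a family of stable modules, $\mc{M}_G\otimes\mc{M}_\infty^*$ is therefore a line subbundle of $G^*\otimes\mc{O}$. By \eqref{eq:compatible} the maps $c_{HG}$ are determined by these subbundles, and they exist exactly when the stated equations hold. The identities $c_{FH}c_{HG}=c_{FG}$ then follow from uniqueness.
\end{proof}

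To a stable module $M$ we attach a subset $\mc{S}\subseteq\mc{G}$, which is a nested set in the sense of \cite{DP}. It is defined recursively. It contains $V$, and with each $C$ it contains the \emph{children} of $C$, by which we mean the maximal members of $\mc{G}$ contained in $\Ker\xi_C$. By $(*)$ the children of $C$ are independent. Hence $\mc{S}$ is a tree with root $V$.

For any $H\in\mc{G}$, the members of $\mc{S}$ containing $H$ form a chain. Let $C(H)$ be the smallest one. If $C\in\mc{S}$ contains $H$, then $\xi_C|_H=0$ exactly when $H$ lies in a child of $C$. Thus
\begin{equation}\label{eq:level}
c_{HC}\neq 0\iff C=C(H).
\end{equation}
Let $\bar{C}$ be the quotient of $C$ by the sum of its children. Summing over the tree gives
\begin{equation}\label{eq:telescope}
\sum_{C\in\mc{S}}\dim\bar{C}=\dim V=n+1.
\end{equation}

\begin{lemma}\label{L:resolution}
Every stable module $M$ has a projective resolution
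$$0\to P_\infty^{\,n}\oplus\bigoplus_{C\in\mc{S}\setminus\{V\}}P_C\to\bigoplus_{C\in\mc{S}}P_C\to M\to 0.$$
In particular $\pd M\leqslant 1$ and $\ext_A(M,M)=n$.
\end{lemma}

\begin{proof}
For $C\in\mc{S}$, consider the natural map $\bigoplus_DP_D\to P_C$, where $D$ runs over the children of $C$. It is injective at each vertex $H$, because $H$ lies in at most one child. It is injective at $\infty$, because the children are independent. Its cokernel $\bar{P}_C$ is $k$ at the vertices $H$ with $C(H)=C$, is $\bar{C}$ at $\infty$, and is zero elsewhere.

The map $P_C\to M$ defined by $m_C$ factors through $\bar{P}_C$, since $c_{DC}=0$ for every child $D$. By \eqref{eq:level}, the resulting map $\bigoplus_{C\in\mc{S}}\bar{P}_C\to M$ is bijective at each vertex of $\mc{G}$. It is surjective at $\infty$ because $\xi_V\neq 0$. By \eqref{eq:telescope} its kernel is $P_\infty^{\,n}$.

So the kernel of $\bigoplus_{C\in\mc{S}}P_C\to M$ is an extension of $P_\infty^{\,n}$ by $\bigoplus_{C\neq V}P_C$. This extension splits, and we get the resolution. Applying $\Hom_A(-,M)$ to it gives
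$$\hom_A(M,M)-\ext_A(M,M)=|\mc{S}|-(n+|\mc{S}|-1)=1-n.$$
Since $M$ is stable, $\hom_A(M,M)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:wonderful}]
By Lemma \ref{L:resolution}, the scheme $X=\Mod_\alpha^\sigma(A_{\mc{G}})$ is smooth of pure dimension $n$. By \eqref{eq:compatible} and \eqref{eq:level}, a point with a given tree $\mc{S}$ is determined by the points $[\xi_C]\in\mb{P}(\bar{C}^*)$ for $C\in\mc{S}$. By \eqref{eq:telescope}, such points form a set of dimension at most $n+1-|\mc{S}|$.

So the locus where $\mc{S}=\{V\}$ is dense in $X$. This locus is the image of $Y^\circ$. Since $X$ is reduced and is closed in $\prod_G\mb{P}(G^*)$ by Lemma \ref{L:equations}, we conclude that $X=Y_{\mc{G}}$. In particular $X$ is connected, and the triple is quiver-like.

For the last statement, take independent linear forms $x_1,\dots,x_l$ with $l\geqslant 2$. For $I\subseteq\{1,\dots,l\}$ with $|I|\geqslant 2$, let $G_I$ be spanned by the $x_i-x_j$ with $i,j\in I$. These subspaces form a building set in $V=G_{\{1,\dots,l\}}$, and its projective model is $\overline{M}_{0,l+1}$ \cite[\S4]{DP}.
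\end{proof}

The proof also recovers the smoothness of $Y_{\mc{G}}$ from \cite{DP}. For equations of closures of this kind, see also \cite{Li}.

\begin{remark}
Let $G\neq V$ be a minimal member of $\mc{G}$. Then $\mc{G}\setminus\{G\}$ is again a building set, and $A_{\mc{G}\setminus\{G\}}=eA_{\mc{G}}e$ with $e=1-e_G$. By \eqref{eq:proj}, the blow-down $Y_{\mc{G}}\to Y_{\mc{G}\setminus\{G\}}$ is induced by the orthogonal projection through $S_G$. By Lemma \ref{L:resolution} the general module lies in $\Perp S_G$, as in Fei's setting. So the entire De Concini--Procesi sequence of blow-downs to $\mb{P}^n$ is functorial.
\end{remark}

\begin{example}
Let $p_1,\dots,p_r$ be distinct points of $\mb{P}^2$, and let $G_i\subset V$ be the plane of linear forms vanishing at $p_i$. Then $\{V,G_1,\dots,G_r\}$ is a building set, and its model is the blow-up at these points. For $r=1$ the algebra is hereditary.

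For $r\geqslant 2$ its quiver has one arrow $a_i:V\to G_i$ and two arrows $b_i,c_i:G_i\to\infty$ for each $i$. The $2r$ paths $b_ia_i$, $c_ia_i$ span the three-dimensional space $V$, so there are $2r-3$ relations. In particular, every smooth cubic surface is the moduli space of a quiver-like triple with $8$ vertices, $18$ arrows and $9$ relations.
\end{example}

Theorems \ref{T:blow-up} and \ref{T:wonderful} together show that every iterated blow-up at points of a wonderful model, or of a projective fine quiver moduli space, is quiver-like. Lemma \ref{L:stably} and Proposition \ref{P:cohomology} give necessary conditions. We do not know how far these are from being sufficient.

\begin{problem}
Which smooth projective threefolds are quiver-like?
\end{problem}

\end{document}
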